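\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\M}{{\mathcal M}}

\begin{document}

\title{The automorphism group of almost every cyclic code is generated by the shift and the Frobenius multiplier.}
\author{Claude}
\date{Autonomous unpublished manuscript}
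\maketitle

\begin{abstract}
A cyclic code of length $n$ over $\F_q$ is standard if its permutation group is generated by the cyclic shift and the Frobenius multiplier. Berger and Charpin conjectured that almost all cyclic codes are standard. We prove this for the primitive lengths, for a set of lengths of density one, and for the set of all cyclic codes of length at most $q^m-1$. All three statements follow from one estimate: unless $n$ satisfies an explicit congruence condition, the proportion of non-standard codes is exponentially small in the index of $\langle q\rangle$ in $(\Z/n\Z)^*$. For lengths not divisible by $4$, and so for binary codes, we determine exactly the sequences of lengths along which the conjecture holds.
\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{et} $C\leq \F_q^n$ be a cyclic code, where $n$ is prime to $q$. We index the coordinates by $A:=\Z/n\Z$ and write $\Aut(C)$ for the group of coordinate permutations that preserve $C$. This group contains
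$$H:=\{x\mapsto q^jx+a \mid j\geq 0,\ a\in A\},$$
and $C$ is called {\em standard} if $\Aut(C)=H$. Many famous cyclic codes, such as the binary Hamming and Golay codes, are not standard. A conjecture of Berger and Charpin says that these are exceptions: almost all cyclic codes are standard (see \cite{BC}, \cite{Charpin}, \cite{FHLX}).

The words ``almost all'' need some care. If $n\geq 5$ is a prime with primitive root $q$, then there are only four cyclic codes of length $n$, and each admits the full symmetric group. To describe such lengths let $\Gamma:=\langle q\rangle\leq(\Z/n\Z)^*$, put
$$I=I(n):=[(\Z/n\Z)^*:\Gamma],$$
and for a divisor $b$ of $n$ put
$$\Delta_b:=\{\mu\in(\Z/n\Z)^*\mid \mu\equiv 1 \bmod n/b\}.$$
We call $n$ {\em obstructed at the prime} $p\mid n$ if $\Delta_p\leq\Gamma$ and, in addition, $p^2\mid n$ or $p\geq 5$. If there is no such prime, then $n$ is {\em unobstructed}. Let $\pi_q(n)$ be the proportion of non-standard codes among the cyclic codes of length $n$ over $\F_q$. We prove the following.

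\begin{theorem}\label{main}
There are absolute constants $c_1,c_2>0$ such that for all prime powers $q$ and all $n\geq 4$ prime to $q$:
\begin{itemize}
\item[(a)] If $n$ is unobstructed, then
$$2^{-8I^3}\leq \pi_q(n)\leq c_1\,2^{-c_2I}.$$
\item[(b)] If $n$ is obstructed at an odd prime, then $\pi_q(n)=1$.
\end{itemize}
\end{theorem}

So along a sequence of lengths $n\geq 5$ not divisible by $4$, almost all cyclic codes are standard if and only if the lengths are eventually unobstructed and $I(n)\to\infty$. The theorem yields the conjecture in each of the following forms.

\begin{cor}\label{maincor}
Fix $q$ and consider lengths prime to $q$.
\begin{itemize}
\item[(a)] $\pi_q(q^m-1)\to 0$ as $m\to\infty$.
\item[(b)] $\pi_q(n)\to 0$ along a set of lengths of relative density $1$.
\item[(c)] Among all cyclic codes of length at most $q^m-1$, the proportion of standard codes tends to $1$ as $m\to\infty$.
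\end{itemize}
\end{cor}

We identify subgroups of $A$ with groups of translations, and a unit $\mu$ with the {\em multiplier} $x\mapsto\mu x$. Thus $H=A\rtimes\Gamma$. Euler's function is $\varphi$, and $\omega(n)$ and $\tau(n)$ count the prime divisors and all divisors of $n$.

Earlier work determines the group for special codes or special lengths. Affine-invariant codes are treated in \cite{BC}, binary cyclic codes with a primitive group in \cite{BK}, and prime and prime power lengths in \cite{GG}. The closest result known to us is the classification of the non-standard irreducible cyclic codes in \cite{FHLX}, which is offered there as evidence for the conjecture. Analogues of the conjecture are known for self-dual codes \cite{OP} and for circulant digraphs \cite{BDM}, \cite{DSV}. The results on digraphs do not carry over directly, since the group of a code can be doubly transitive without being symmetric.

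Our method is the one that Feulner and Nebe \cite{FN}, building on \cite{Huffman}, use to exclude automorphisms of a self-dual $[72,36,16]$ code. One fixes a candidate group, splits the code into short constituents by the idempotents of an abelian subgroup, and studies the conditions that the group imposes on the constituents. In \cite{FN} these are enumerated by computer. Here they are independent random variables, and each of them has a chance to violate the conditions.

Theorem \ref{structure} shows that a non-standard code admits an extra multiplier, a ``shear'', or a central extension of a doubly transitive group. It therefore suffices to bound the probability of the first two cases (Theorem \ref{main1}) and of the third (Theorem \ref{main2}). The classification of finite simple groups enters through Theorem \ref{jones}.

\section{The general setup.}\label{setup}

\subsection{Idempotents and spectra.}

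Let $E$ be an algebraic closure of $\F_q$ and $\zeta\in E$ a primitive $n$-th root of unity. The functions $\chi_u(x):=\zeta^{ux}$, $u\in\Z/n\Z$, form a basis of the space $V$ of all functions $A\to E$. For $S\subseteq\Z/n\Z$ put
$$V(S):=\langle\chi_u\mid u\in S\rangle_E .$$
The $A$-invariant subspaces of $V$ are exactly the $V(S)$.

The primitive idempotents of $\F_qA$ correspond to the orbits of $\Gamma$ on $\Z/n\Z$. Accordingly the $E$-span of a cyclic code $C$ is $V(S)$ for a $\Gamma$-invariant set $S$, the {\em spectrum} of $C$, and every $\Gamma$-invariant set occurs exactly once. The group $\Aut(C)$ is the stabiliser of $V(S)$ in $\Sym(A)$. A multiplier $\mu$ belongs to it if and only if $\mu S=S$.

The elements of additive order $d$ form $I(d)$ orbits, so there are $2^{c(n)}$ cyclic codes, where $c(n):=\sum_{d\mid n}I(d)$. All probabilities refer to a uniformly chosen cyclic code. In other words, the orbits are put into $S$ independently, each with probability $1/2$.

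\subsection{Obstructed lengths.}

If $p^2\mid n$, then $\Delta_p=\langle 1+n/p\rangle$ has order $p$. If $p$ divides $n$ exactly once, then $\Delta_p\cong(\Z/p\Z)^*$.

\begin{lemma}\label{obstr}
If $n$ is obstructed at an odd prime $p$, then no cyclic code of length $n$ is standard.
\end{lemma}

\begin{IEEEproof}
Suppose that $p^2\mid n$. Define $g(x):=x+n/p$ if $p\mid x$ and $g(x):=x$ otherwise. This permutation fixes $1$ and $2$ but not $0$, so $g\notin H$. If $p\mid u$, then $\chi_u\circ g=\chi_u$. If $p\nmid u$, then $\chi_u\circ g$ is the product of $\chi_u$ and a function of $x\bmod p$, and hence lies in the span of the $\chi_{u+jn/p}$. These indices form the set $\Delta_pu\subseteq\Gamma u$. So $g$ preserves every cyclic code.

Otherwise $p\geq5$ and $A=\Z/p\Z\times\Z/(n/p)\Z$. Every spectrum is a union of sets $\{0\}\times\{v\}$ and $(\Z/p\Z)^*\times\{v\}$. So $V(S)$ is a sum of spaces $W\otimes\chi_v$, where $W$ consists of the constant functions or of the functions with sum zero on $\Z/p\Z$. Hence $\Sym(p)$, acting on the first factor, preserves every cyclic code. Its transpositions are not affine.
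\end{IEEEproof}

\begin{example}{\rm
For $q=2$ and odd $m$ the length $5(2^m-1)$ is obstructed at $5$, because $2^m$ is a primitive root modulo $5$. So $I(n)\to\infty$ alone does not suffice.}
\end{example}

\begin{lemma}\label{arith}
Let $n$ be unobstructed.
\begin{itemize}
\item[(a)] Let $g\mid n$. Assume that every prime divisor of $g$ divides $n/g$, and that $4\mid n/g$ if $4\mid g$. Then $|\Delta_g|=g$ and $\Gamma\cap\Delta_g=1$.
\item[(b)] $2^{\omega(n)}\leq 4I$, $\tau(n)\leq 8I^2$ and $c(n)\leq 8I^3$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(a) The group $\Delta_g$ is cyclic of order $g$. For $p\mid g$ its subgroup of order $p$ is $\Delta_p$, and $p^2\mid n$. So none of these subgroups lies in $\Gamma$.

(b) The $2$-rank of $(\Z/n\Z)^*$ is at least $\omega(n)-1$ and $\Gamma$ is cyclic, whence $I\geq 2^{\omega(n)-2}$. Let $n_0$ be the product of the primes dividing $n$. Part (a) applies to $g=n/n_0$ if $4\nmid n$, and to $g=n/(2n_0)$ if $4\mid n$. Hence $n/n_0\leq 2I$ and
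$$\tau(n)\leq 2^{\omega(n)}n/n_0\leq 8I^2 .$$
Finally $I(d)\leq I(n)$ for all $d\mid n$.
\end{IEEEproof}

\subsection{Constituents.}\label{constit}

Fix a divisor $b$ of $n$ and let $D:=bA$ be the subgroup of index $b$. The idempotents of $ED$ split $V$ into the eigenspaces $V(\Phi_v)$ of $D$, where
$$\Phi_v:=\{u\in\Z/n\Z\mid u\equiv v\bmod n/b\}.$$
Each eigenspace has dimension $b$. It has a basis of functions that are supported on single cosets of $D$. A permutation that commutes with $D$ preserves $V(\Phi_v)$ and acts monomially on this basis. We call $V(S\cap\Phi_v)$ a {\em constituent} of the code. Put
$$\Gamma_b:=\Gamma\cap\Delta_b,\qquad \kappa:=[\Delta_b:\Gamma_b],$$
and let $v_1,\ldots,v_k$ represent the orbits of $\Gamma$ on the units modulo $n/b$.

\begin{lemma}\label{indep}
We have $k\kappa=I$ and $\varphi(b)\leq|\Delta_b|\leq b$. The units in $\Phi_{v_j}$ form $\kappa$ regular orbits of $\Gamma_b$. The sets $S\cap\Phi_{v_j}$, $1\leq j\leq k$, are independent, and $S\cap\Phi_{v_j}$ is uniformly distributed on the $\Gamma_b$-invariant subsets of $\Phi_{v_j}$.
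\end{lemma}

\begin{IEEEproof}
Reduction modulo $n/b$ is surjective on units and has kernel $\Delta_b$, of order $\varphi(n)/\varphi(n/b)$. This gives the first two sentences. The stabiliser of $\Phi_{v_j}$ in $\Gamma$ is $\Gamma_b$. So the $\Gamma$-orbits that meet $\Phi_{v_j}$ correspond to the $\Gamma_b$-orbits on $\Phi_{v_j}$, and no $\Gamma$-orbit meets two of these sets.
\end{IEEEproof}

\section{Overgroups of the cyclic shift.}

This section is pure group theory. The analysis by minimal blocks is a familiar one for groups with a transitive cyclic subgroup (compare \cite{LP}), and the shears below are what produces wreath decompositions of Schur rings (compare \cite{LM}). We give a full proof of the version that we need.

\subsection{Primitive groups.}

\begin{theorem}[{Burnside, Schur, Feit, Jones; see \cite{Jones}}]\label{jones}
Let $X$ be a primitive group of degree $b$ with a regular cyclic subgroup $R$. Then one of the following holds.
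\begin{itemize}
\item[(a)] $b=p$ is a prime and $X\leq\AGL_1(p)$.
\item[(b)] $\Alt(b)\leq X\leq\Sym(b)$.
\item[(c)] $\PGL_d(r)\leq X\leq\PGaL_d(r)$ and $b=(r^d-1)/(r-1)$. Unless $(d,r)=(2,8)$, $R$ is a Singer subgroup of $\PGL_d(r)$.
\item[(d)] $X$ is $\PSL_2(11)$ or $M_{11}$ with $b=11$, or $M_{23}$ with $b=23$.
\end{itemize}
\end{theorem}

So $X$ is as in (a), or $X=\Sym(4)$, or $X$ is almost simple. In the last case its socle $T$ is doubly transitive and $X/T$ is solvable.

In case (c) we always write $r=p^t$ with $p$ prime. Since $b>r^{d-1}\geq 2^{dt/2}$, we have
\begin{equation}\label{dt}
dt\leq 2\log_2 b .
\end{equation}
The normaliser in $\PGaL_d(r)$ of a Singer subgroup $R$ is the extension of $R$ by the Galois group of $\F_{r^d}/\F_p$. It acts on $R$ by the maps $s\mapsto s^{p^j}$, $0\leq j<dt$ (cf.\ \cite[II.7.3]{Hup}).

\begin{lemma}\label{centr}
If $X$ is almost simple, then $R\cap T\neq1$ and $R$ is its own centraliser in $\Aut(T)$.
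\end{lemma}

\begin{IEEEproof}
In all cases $|X:T|<b$, which gives the first claim. The normaliser of $T$ in $\Sym(b)$ embeds into $\Aut(T)$, and a regular abelian group is its own centraliser in $\Sym(b)$. So we only have to consider automorphisms that are not induced by $\Sym(b)$. They exist for $\Alt(6)$ with $b=6$, for $\PSL_2(11)$ with $b=11$, and for $\PSL_d(r)$ with $d\geq3$.

In the first case they change the cycle type of a $6$-cycle. In the second case $R$ is its own centraliser in $\PGL_2(11)$. In the third case the inverse adjoint with respect to the trace form of $\F_{r^d}$ is such an automorphism, and it inverts $R$. If another one centralised $R$, then some element of $\PGaL_d(r)$ would invert $R$, so $p^j\equiv-1\bmod b$ for some $j$. The order of $p$ modulo $b$ is $dt$, because $b>p^{dt/2}$. Hence $b$ would divide $r^{d/2}+1$, which is smaller than $b$.
\end{IEEEproof}

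\subsection{The three cases.}

\begin{definition}
A {\em shear} is a permutation $x\mapsto x+f(x)$ of $A$, where $f$ is not constant and, for some subgroup $Y\leq A$, takes its values in $Y$ and is constant on the cosets of $Y$.

For $b\mid n$ let $\M_b$ be the set of groups $M$ with $A\leq M\leq\Sym(A)$ such that $D=bA$ is central in $M$, and $M/D$ acts faithfully on $A/D$ as a doubly transitive group that is almost simple or, if $b=4$, equal to $\Sym(4)$.
\end{definition}

Let $A\leq G\leq\Sym(A)$. If $G$ contains no shear, then for every $Y\leq A$:
\begin{equation}\label{star}
\begin{array}{l}
\mbox{an element of $G$ that centralises $Y$ and}\\
\mbox{fixes every coset of $Y$ lies in $Y$.}
\end{array}
\end{equation}

\begin{lemma}\label{step}
Assume that $G$ contains no shear. Let $N<Y\leq A$ with $|Y:N|=p$ prime, and let $Y<Q\leq G$. Assume that $Q$ is normalised by $A$, centralises $N$ and fixes every coset of $Y$, and that $Q/N$ is abelian. Then $p=2$, $|Y|\equiv4\bmod 8$ and $Q=Y\langle\mu\rangle$. Here $\mu$ is a multiplier of order $2$ with $\mu\equiv-1\bmod4$ and $\mu\equiv1$ modulo the odd part of $n$.
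\end{lemma}

\begin{IEEEproof}
The group $Q$ normalises $Y$ and acts trivially on $N$ and on $Y/N$. By \eqref{star} the kernel of its action on $Y$ is $Y$. So $Q/Y$ embeds into $\Hom(Y/N,N)$. Hence $|Q:Y|=p$ and $p$ divides $|N|$. The stabiliser of the point $0$ in $Q$ has order $p$; let $\mu$ generate it.

For $a\in A$ the commutator $[\mu,a]\in Q$ centralises $Y$, and so lies in $Y$. Thus $\mu$ normalises $A$ and is a multiplier. It is trivial on $A/Y$, $Y/N$ and $N$, so $\mu\equiv1$ modulo every prime divisor of $n$. As $\mu$ has order $p$, it is $1$ modulo the $p'$-part of $n$.

Since $p^2\mid n$, the multipliers $1+jn/p\neq1$ are shears. The only other possibility is $p=2$ and $\mu\equiv-1\bmod 4$. Since $\mu$ is trivial on $N$, the order of $N$ is then not divisible by $4$.
\end{IEEEproof}

\begin{theorem}\label{structure}
Let $A\leq G\leq\Sym(A)$. Then one of the following holds.
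\begin{itemize}
\item[(i)] $A$ is normal in $G$.
\item[(ii)] $G$ contains a shear.
\item[(iii)] For some $b\mid n$, $G$ contains a group $M\in\M_b$ that is normalised by $N_G(A)$.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
Assume that (i) and (ii) fail. Let $N<A$ be the largest subgroup of $A$ that is normal in $G$. Then $G$ acts on $A/N$. Choose a minimal block of size $b>1$ that contains the zero of $A/N$. It is a subgroup $B/N$, and we refer to its cosets as the blocks. The stabiliser of $B/N$ induces on it a primitive group $X$ with the regular cyclic subgroup $R=B/N$.

Let $K$ consist of the elements of $C_G(N)$ that fix every block. Then $B\leq K\trianglelefteq G$, and $K$ induces on $B/N$ a normal subgroup of $X$ that contains $R$. By \eqref{star}, $\overline K:=K/N$ acts faithfully on $A/N$.

{\em Case 1: $b=p$ and $X\leq\AGL_1(p)$.}
The group $\overline K$ has a unique Sylow $p$-subgroup $P/N$, and this is abelian. Hence $B\leq P\trianglelefteq G$. By Lemma \ref{step}, either $P=B$ or $P$ is the direct product of a dihedral group of order $8$ and the odd part of $B$. In both cases $B$ is characteristic in $P$. So $B\trianglelefteq G$, against the choice of $N$.

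{\em Case 2: $X=\Sym(4)$.}
Here $K$ induces $\Sym(4)$ on every block. Let $\overline P=P/N$ consist of the elements of $\overline K$ that act on every block inside the normal Klein four group. It is abelian and contains the second derived group of $\overline K$, so it induces the whole four group on every block.

Let $\beta$ generate $B/N$, put $Y/N:=\langle\beta^2\rangle$, and let $Q$ consist of the elements of $P$ that fix every coset of $Y$. A multiplier $\mu\equiv-1\bmod4$ induces a transposition on $B/N$ and so does not lie in $P$. Therefore $Q=Y$ by Lemma \ref{step}. Looking at each block, one sees that the endomorphism $x\mapsto[x,\beta]$ of $\overline P$ has its kernel and its image in $Q/N$. Thus $|\overline P|=4$, and $\overline P$ is faithful on every block.

An element of $\overline K$ that is trivial on one block now centralises $\overline P$. The four group is its own centraliser in $\Sym(4)$, so the element lies in $\overline P$ and is trivial. Hence $\overline K\cong\Sym(4)$. All automorphisms of this group are inner, and $\langle\beta\rangle$ is its own centraliser. So $D:=C_A(\overline K)$ satisfies $A=BD$ and $B\cap D=N$. For $y\in D$ the map $g\mapsto[g,y]$ is a homomorphism $K\to N$. Hence $D$ centralises $L:=[K,K]\trianglelefteq G$, which induces $\Alt(4)$ on every block.

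{\em Case 3: $X$ is almost simple with socle $T$.}
Let $\overline L$ consist of the elements of $\overline K$ that act on every block inside the socle. It contains the last term of the derived series of $\overline K$, so it is a subdirect product of copies of $T$. By Scott's lemma \cite{Scott}, $\overline L=T_1\times\ldots\times T_h$ with $T_j\cong T$, and the blocks fall into $h$ classes such that $T_j$ is faithful on each block of class $j$ and trivial on all other blocks.

Let $L_j$ be the derived group of the preimage of $T_j$ in $K$. It is perfect and maps onto $T_j$. On a coset of $B$ outside class $j$ it fixes all cosets of $N$ and commutes with $N$. So it acts there through an abelian group, and hence trivially.

By Lemma \ref{centr} there is $y\in B\setminus N$ whose image lies in $\overline L$. Write $y=zy_1\cdots y_h$ with $z\in N$ and $y_j\in L_j$. Then $y_1$ is the non-trivial translation $z^{-1}y\in B$ on the cosets of $B$ in class $1$, and the identity elsewhere. As $G$ contains no shear, $h=1$. So $L:=L_1$ is normal in $G$.

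The group $A$ acts on $\overline L\cong T$ by automorphisms that commute with $R$. By Lemma \ref{centr}, $D:=C_A(\overline L)$ satisfies $A=BD$ and $B\cap D=N$. As in Case 2, $D$ centralises the perfect group $L$.

{\em Conclusion in Cases 2 and 3.}
We have $D=bA$, and $D$ is central in $M:=LA$. The natural map $B/N\to A/D$ is a bijection that commutes with $L$ and $B$. So $M=LBD$ acts on $A/D$ as $LB$ acts on $B/N$. By \eqref{star} the kernel is $D$. Hence $M\in\M_b$, and $N_G(A)$ normalises $M$.
\end{IEEEproof}

\section{Multipliers and shears.}

From now on $C$ is a random cyclic code with spectrum $S$.

\begin{lemma}\label{shear}
If $\Aut(C)$ contains a shear, then there is a prime $p\mid n$ such that
$$u\in S\iff u+jn/p\in S$$
for all units $u$ and all integers $j$.
\end{lemma}

\begin{IEEEproof}
Let $f$ and $Y$ belong to the shear, and let $U$ be the group of periods of $f$. Then $Y\leq U<A$. Choose a prime $p$ that divides $|A:U|$.

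Let $u$ be a unit, and let $W$ be the eigenspace of $Y$ that contains $\chi_u$. The conjugates of the shear under $A$ act on $W$ as multiplication by the functions $x\mapsto\chi_u(f(x+a))$, $a\in A$. Since $\chi_u$ is injective, these functions separate the cosets of $U$. So they generate the algebra of all functions on $A/U$. This algebra contains the $\chi_{jn/p}$ and preserves $V(S)\cap W$.
\end{IEEEproof}

\begin{theorem}\label{main1}
Let $n$ be unobstructed. The probability that $\Aut(C)$ contains a shear or a multiplier outside $\Gamma$ is at most $(I+\omega(n))2^{-I/2}$.
\end{theorem}

\begin{IEEEproof}
A unit $\mu\notin\Gamma$ permutes the $I$ orbits of units without fixed points. So it preserves the set of units in $S$ with probability at most $2^{-I/2}$. This event depends only on $\mu\Gamma$, which leaves fewer than $I$ events.

Now let $p$ be as in Lemma \ref{shear}. If $p^2\mid n$, then the set of units in $S$ is invariant under $1+n/p\notin\Gamma$, an event that we have already counted. Otherwise for every unit $u$ one of the elements $u+jn/p$ is not a unit. Then the non-units in $S$ determine the units in $S$. For given $p$ this has probability at most $2^{-I}$.
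\end{IEEEproof}

\section{The doubly transitive case.}

Throughout this section $n$ is unobstructed. We fix $b\mid n$ and use the notation of Section \ref{constit}. The letter $\Phi$ stands for any of $\Phi_{v_1},\ldots,\Phi_{v_k}$. For $M\in\M_b$ we put $X:=M/D$ and $R:=A/D$. If $M\leq\Aut(C)$, then every constituent $V(S\cap\Phi)$ is an $M$-submodule of $V(\Phi)$.

\subsection{Counting the groups.}

The next bound does not depend on $n$.

\begin{lemma}\label{count}
Each group $X\leq\Sym(A/D)$ comes from at most $b\,|X|^{2+\log_2|X|}$ groups $M\in\M_b$.
\end{lemma}

\begin{IEEEproof}
The centraliser of $D$ in $\Sym(A)$ is $D^b\rtimes\Sym(A/D)$, with $D$ embedded diagonally in $D^b$. Put $Z:=D^b/D$. Then $M/D$ is a complement to $Z$ in $Z\rtimes X$, and so it is given by a cocycle $X\to Z$. The condition $A\leq M$ prescribes this cocycle on $R$. Two such cocycles in the same class differ by the coboundary of an element of $Z^R\cong\Hom(R,D)$, a group of order at most $b$.

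It remains to bound $H^1(X,Z)$. We use the exact sequence
$$H^1(X,D^b)\to H^1(X,Z)\to H^2(X,D).$$
By Shapiro's lemma the first term is $\Hom(X_0,D)$, where $X_0$ is a point stabiliser. As $D$ is cyclic, its order is at most $|X|$. By the universal coefficient theorem the last term has order at most $|X|\,|H_2(X,\Z)|$. A group of order $p^a$ has a Schur multiplier of order at most $p^{a(a-1)/2}$ \cite{Green}. Applied to the Sylow subgroups, this gives $|H_2(X,\Z)|\leq|X|^{\log_2|X|}$.
\end{IEEEproof}

\subsection{Groups of small degree.}

\begin{lemma}\label{small}
A given $M\in\M_b$ lies in $\Aut(C)$ with probability at most $(3/4)^{I/b}$.
\end{lemma}

\begin{IEEEproof}
We claim that there is an orbit $O$ of $\Gamma_b$ on $\Phi$ for which $V(O)$ is not an $M$-submodule. Granting this, the submodule generated by $V(O)$ contains some $\chi_w$ with $w\in\Phi\setminus O$. If $M\leq\Aut(C)$, then $O\subseteq S$ implies $w\in S$, and this implication holds with probability $3/4$. By Lemma \ref{indep} we have $k=I/\kappa\geq I/b$ independent conditions of this kind.

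Suppose that the claim is false. Then the projections of $V(\Phi)$ onto the spaces $V(O)$ commute with $M$. The action of $M$ is monomial and doubly transitive on the basis lines. So a matrix that commutes with $M$ is determined by one diagonal and one off-diagonal entry, and its off-diagonal entries are all zero or all non-zero. In particular $\Gamma_b$ has at most two orbits on $\Phi$.

Assume first that $\Phi$ contains a non-unit. Then the units of $\Phi$ form a single orbit, so $\Delta_b\leq\Gamma$. As $n$ is unobstructed, each prime $p\mid b$ satisfies $p\leq3$ and $p^2\nmid n$. Since $b\geq4$, this forces $b=6$. But then $\gcd(u,n)$ takes four values on $\Phi$, and there are at least four orbits.

So $\Phi$ consists of units. Then $|\Delta_b|=b$ and $\kappa\leq2$, and every prime $p\mid b$ satisfies $p^2\mid n$. Since $\Delta_p\not\leq\Gamma$, we get $\kappa=2$ and $p=2$. Thus $b$ is a power of $2$, and $2b\mid n$. If $16\mid n$, then $1+n/2=(1+n/4)^2$ lies in $\Gamma_b$, which is excluded. Hence $b=4$, $n\equiv8\bmod16$, and $\Gamma_b=\{1,\mu\}$ with $\mu\equiv-1\bmod4$.

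The projection onto $V(\{u,\mu u\})$ is not scalar, so its off-diagonal entries are all non-zero. But its entry for the cosets $n/4+D$ and $D$ is a multiple of $\zeta^{un/4}+\zeta^{-un/4}=0$. This contradiction proves the claim.
\end{IEEEproof}

In the next two subsections we assume $b>b_0$, where $b_0\geq23$ is a sufficiently large absolute constant. Then $X$ is as in Theorem \ref{jones} (b) or (c). Let $T$ be its socle and $L$ the last term of the derived series of $M$. So $L$ is a perfect central extension of $T$.

\subsection{Alternating groups.}

\begin{lemma}\label{alt}
The probability that $\Aut(C)$ contains some $M\in\M_b$ with $T=\Alt(b)$ is at most $2^{-I/2}$.
\end{lemma}

\begin{IEEEproof}
The perfect group $L$ acts non-trivially on $V(\Phi)$, and hence on some composition factor. For $b\geq9$ a non-trivial irreducible projective representation of $\Alt(b)$ has degree at least $b-2$ in every characteristic \cite[Proposition 5.3.7]{KL}. Therefore
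\begin{equation}\label{altcond}
|S\cap\Phi|\leq2\quad\mbox{or}\quad|\Phi\setminus S|\leq2 .
\end{equation}
This condition does not involve $M$. By Lemma \ref{indep} it suffices to show that its probability is at most $2^{-\kappa/2}$.

As in the previous proof, $\Delta_b\leq\Gamma$ would force $b\leq6$. So $\kappa\geq2$. If $|\Gamma_b|\geq3$, then \eqref{altcond} says in particular that $S$ contains all or none of the $\kappa$ orbits of units in $\Phi$. This has probability $2^{1-\kappa}\leq2^{-\kappa/2}$. If $|\Gamma_b|\leq2$, then $\kappa\geq\varphi(b)/2$ is large, and the probability is at most $2(\kappa+1)^22^{-\kappa}\leq2^{-\kappa/2}$.
\end{IEEEproof}

\subsection{Linear groups.}

Now let $T=\PSL_d(r)$ with $r=p^t$. Apart from finitely many pairs $(d,r)$, the group $\SL_d(r)$ is the universal perfect central extension of $T$ \cite[Theorem 5.1.4]{KL}. So $L$ is a quotient of $\SL_d(r)$.

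\begin{lemma}\label{factors}
The $M$-module $V(\Phi)$ has at most $2b/(\log b)^3$ composition factors.
\end{lemma}

\begin{IEEEproof}
Put $\Lambda:=(\log b)^3$. At most $b/\Lambda$ factors have dimension larger than $\Lambda$. Each of the other factors contains a simple $\SL_d(r)$-module $W$ of dimension at most $\Lambda$.

We first show that a given $W$ occurs in at most $d$ factors. Fix a character of $A\cap L$ that occurs in $W$. Every factor containing $W$ involves some $\chi_u$, $u\in\Phi$, that restricts to this character, and different factors involve different $u$. The number of such $u$ is at most
$$|A:D(A\cap L)|=|R:R\cap T|\leq d,$$
because $R\leq\PGL_d(r)$.

Next we count the modules $W$. Suppose that $E$ does not have characteristic $p$. By the Landazuri--Seitz bound \cite[Theorem 5.3.9]{KL}, a non-trivial $W$ has dimension at least $(r^{d-1}-1)/2$, with finitely many exceptions $(d,r)$. This exceeds $\Lambda$, so $W$ is trivial.

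Suppose that $E$ has characteristic $p$. By Steinberg's theorems \cite[Section 5.4]{KL}, $W$ is a tensor product of Frobenius twists of $t$ simple modules $W_0,\ldots,W_{t-1}$. Here $W_j$ is determined by the coefficients $a_{j1},\ldots,a_{j,d-1}\in\{0,\ldots,p-1\}$ of its highest weight. Restriction to a root subgroup $\SL_2$ gives $\dim W_j\geq a_{ji}+1$ for all $i$. If $s$ of the coefficients of $W_j$ are non-zero, then the Weyl orbit of its highest weight has at least $(s+1)!\geq2^s$ elements, so $\dim W_j\geq 2^s$. Thus at most $\log_2\Lambda$ of all the $a_{ji}$ are non-zero, and each is less than $\Lambda$. This leaves at most $(1+dt\Lambda)^{\log_2\Lambda}$ modules $W$.

By \eqref{dt} the number of small factors is therefore $\exp(O((\log\log b)^2))$, which is at most $b/\Lambda$ for $b>b_0$.
\end{IEEEproof}

\begin{lemma}\label{lin}
The probability that $\Aut(C)$ contains some $M\in\M_b$ that is normalised by $\Gamma$ and has a socle $T$ of the form $\PSL_d(r)$ modulo $D$ is at most $2^{-I/2}$.
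\end{lemma}

\begin{IEEEproof}
We may assume that such a group $M$ exists. The kernel of $\Gamma_b$ on $A/D$ is $\Gamma\cap\Delta_g$ with $g=\gcd(b,n/b)$, and this is trivial by Lemma \ref{arith}(a). The image of $\Gamma_b$ normalises $T$, so it lies in $\PGaL_d(r)$. It also normalises the Singer group $R$ and fixes a point. Hence $|\Gamma_b|\leq dt$, and by \eqref{dt}
\begin{equation}\label{kappa}
\kappa\geq\frac{\varphi(b)}{2\log_2b}\geq\frac{b}{(\log b)^2}.
\end{equation}

So by Lemma \ref{factors}, $V(\Phi)$ has at most $\kappa/4$ composition factors. They are pairwise non-isomorphic, even as $A$-modules, so $V(\Phi)$ has at most $2^{\kappa/4}$ submodules. There are at least $2^\kappa$ possible sets $S\cap\Phi$. By Lemma \ref{indep} a given $M$ lies in $\Aut(C)$ with probability at most $2^{-3\kappa k/4}=2^{-3I/4}$.

It remains to count the groups. We have $|\PGaL_d(r)|\leq tr^{d^2}=\exp(O((\log b)^2))$. The group $X$ is determined by $(d,r)$, by a group between $\PGL_d(r)$ and $\PGaL_d(r)$, and by a bijection of $A/D$ with the projective space. This bijection is determined by the image of $0$ and by the element of $\PGaL_d(r)$ that corresponds to the shift. So there are $\exp(O((\log b)^2))$ groups $X$, and $\exp(O((\log b)^4))$ groups $M$ by Lemma \ref{count}. By \eqref{kappa} this is at most $2^{\kappa/4}\leq2^{I/4}$.
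\end{IEEEproof}

\begin{theorem}\label{main2}
Let $n$ be unobstructed. The probability that $\Aut(C)$ contains a member of some $\M_b$ that is normalised by $\Gamma$ is at most
$$c_3(3/4)^{I/b_0}+2\tau(n)2^{-I/2},$$
where $c_3$ is an absolute constant.
\end{theorem}

\begin{IEEEproof}
By Lemma \ref{count} the sets $\M_b$ with $b\leq b_0$ have a bounded number of elements in total. Apply Lemma \ref{small} to these, and Lemmas \ref{alt} and \ref{lin} to each divisor $b>b_0$.
\end{IEEEproof}

\section{Almost all cyclic codes.}

\subsection{Proof of Theorem \ref{main}.}

Part (b) is Lemma \ref{obstr}. Let $n$ be unobstructed. The zero code is not standard for $n\geq4$, so $\pi_q(n)\geq2^{-c(n)}\geq2^{-8I^3}$ by Lemma \ref{arith}.

Now let $C$ be non-standard and apply Theorem \ref{structure} to $G=\Aut(C)$. In case (i) the group $G$ consists of affine maps, so it contains a multiplier outside $\Gamma$. In case (iii) the group $M$ is normalised by $\Gamma$. Theorems \ref{main1} and \ref{main2} therefore give
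$$\pi_q(n)\leq(I+\omega(n)+2\tau(n))2^{-I/2}+c_3(3/4)^{I/b_0}.$$
By Lemma \ref{arith} the first bracket is $O(I^2)$, and the theorem follows. \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{maincor}.}

(a) Let $n=q^m-1$, so that $|\Gamma|=m$ and $I(n)=\varphi(n)/m\to\infty$. Suppose that $n$ is obstructed at $p$ and put $e:=|\Delta_p|$. Then $\Delta_p$ is generated by $x:=q^{m/e}$, so $n/p$ divides $x-1$. Hence
$$p\geq\frac{x^e-1}{x-1}\geq2^e-1 .$$
This is false both for $e=p$ and for $e=p-1\geq4$. So every primitive length is unobstructed.

(b) By the Hardy--Ramanujan theorem $\omega(n)\to\infty$ on a set of density $1$. In view of Lemma \ref{arith} it suffices to show that the obstructed lengths have density $0$.

Let $\varepsilon>0$. Choose $P\geq2$ and $a$ such that, outside a set of upper density $\varepsilon$, $n$ is divisible neither by $p^2$ for a prime $p>P$ nor by $p^a$ for a prime $p\leq P$. Put $h:=\prod_{p\leq P}p^a$. The primes $\ell$ with $h\mid\ord_\ell(q)$ have positive density (see \cite{Moree}). So the sum of their reciprocals diverges, and almost every integer is divisible by two of them.

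Let $n$ have all these properties, let $p\mid n$, and let $q^j\in\Delta_p$. One of the two primes $\ell$ divides $n/p$, so $h\mid j$. If $p^2\mid n$, then $p^a\mid j$ and $q^j\equiv1\bmod p$. This gives $q^j\equiv1\bmod p^a$, and hence $q^j\equiv1\bmod n$. If $p\geq5$ divides $n$ only once, then $q^j$ is a square modulo $p$, because $j$ is even. In neither case is $\Delta_p$ contained in $\Gamma$.

(c) Put $N:=q^m-1$. A squarefree polynomial over $\F_q$ of degree at most $y$ has at most $(1+o(1))y/\log_qy$ irreducible factors. Indeed, for fixed $\varepsilon>0$ only $O(y^{1-\varepsilon})$ monic polynomials have degree below $(1-\varepsilon)\log_qy$.

Let $n\leq N$ be obstructed at $p$. If $p^2\nmid n$, then $c(n)=2c(n/p)$ and $n/p\leq N/5$. If $p^2\mid n$, then the multiples of $p$ form $c(n/p)$ orbits, and $n/p\leq N/2$. The remaining orbits correspond to the orbits of non-multiples of $p$ modulo $n/p$, and so to the irreducible factors of a squarefree polynomial of degree $(1-1/p)n/p\leq N/4$. In both cases $c(n)\leq(3/4+o(1))N/m$.

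On the other hand $c(N)\geq N/m$. So the lengths with $c(n)<4N/(5m)$ contribute at most $N2^{4N/(5m)}=o(2^{c(N)})$ codes. For large $m$ all other lengths are unobstructed and satisfy $8I(n)^3\geq4N/(5m)$. By Theorem \ref{main}, $\pi_q(n)$ tends to $0$ uniformly for these lengths. \hfill$\blacksquare$

\begin{rem}{\rm
Two refinements are not decided here. Theorem \ref{main} says nothing about lengths that are obstructed only at the prime $2$; these are divisible by $4$ and have density $0$. And we prove Corollary \ref{maincor}(c) only for the bounds $q^m-1$, since for other bounds we have not excluded that an obstructed length carries most of the codes.}
\end{rem}

\end{document}
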